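\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hdim}{\dim_{\mathcal{H}}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of nonempty interior for pinned distance and tree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borges, Foster, Ou and Palsson proved that every compact set $E\subset\R^2$ of Hausdorff dimension greater than $\frac74$ has a point $y$ for which $\{|x-y|:x\in E\}$ contains an interval. Their proof rests on the local smoothing theorem of Guth, Wang and Zhang. We give a short proof that quotes no local smoothing, square function or Kakeya estimate. Its main step is one application of Plancherel's theorem, repeated a bounded number of times. We also recover their conditional theorem in all dimensions, and obtain their extension to trees by pigeonholing.
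\end{abstract}

\maketitle

\section{Introduction and Main results}

Falconer's distance problem \cite{Fal85} asks whether the distances determined by a compact set $E\subset\R^d$, $d\ge2$, have positive Lebesgue measure as soon as $\Hdim(E)>\frac d2$. An affirmative answer was recently announced in \cite{Ope26}. In the pinned version one fixes a point $y$ and considers only
\[
\Delta^y(E)=\{|x-y|:x\in E\}.
\]

In either version one may ask for an interval of distances. (All intervals in this paper have positive length.) Without a pin, Mattila and Sj\"olin \cite{MS99} found one when $\Hdim(E)>\frac{d+1}2$. With a pin, Peres and Schlag \cite{PS00} needed $\Hdim(E)>\frac{d+2}2$, which no planar set satisfies. The first planar result is the following theorem of Borges, Foster, Ou and Palsson \cite[Theorem 1]{BFOP}. To our knowledge its threshold is still the best known; see \cite{BOP26} for later progress when $d\ge4$.

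\begin{thm}\label{thm:plane}
If $E\subset\R^2$ is compact and $\Hdim(E)>\frac74$, then $\Delta^y(E)$ contains an interval for some $y\in E$.
\end{thm}

The known route to Theorem \ref{thm:plane} has three stages. The first is the square function estimate for the cone. Guth, Wang and Zhang \cite{GWZ20} proved it by an induction on scales with Lorentz rescaling, and Cushman, Demeter and Wu \cite{CDW26} recently gave another proof based on superorthogonality. The second stage deduces local smoothing, using the Kakeya-type maximal estimate of Mockenhaupt, Seeger and Sogge \cite{MSS92} and C\'ordoba's angular square function theorem \cite{Cor82}; see \cite[Section 2]{GWZ20}. The third is the duality argument of \cite{BFOP} for fractional derivatives of distance measures.

The purpose of this paper is to replace all three stages by one short argument. Beyond basic Fourier analysis, it uses only Frostman's lemma and the asymptotics of the Fourier transform of the circle.

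Let $\sigma$ be the normalized measure on $S^{d-1}$, and put
\[
A_tf(x)=\int f(x-t\omega)\,d\sigma(\omega),\qquad Mf(x)=\sup_{1\le t\le2}|A_tf(x)|.
\]
For $R\ge2$, let $\cS_R$ be the space of Schwartz functions whose Fourier transforms are supported in $\{R/2\le|\xi|\le2R\}$. The next theorem converts a bound for $M$ into a dimensional threshold.

\begin{thm}\label{thm:conditional}
Let $d\ge2$, $1<p<\infty$ and $\eta>0$. Assume that for all $\eps>0$, $R\ge2$ and $f\in\cS_R$,
\begin{equation}\label{eq:max}
\|Mf\|_p\lesssim_\eps R^{-\eta+\eps}\,\|f\|_1^{1/p}\|f\|_\infty^{1/p'}.
\end{equation}
If $E,F\subset\R^d$ are nonempty compact sets with
\[
\tfrac1{p'}\Hdim(E)+\tfrac1p\Hdim(F)>d-\eta,
\]
then $F$ carries a probability measure $\nu$ such that $\Delta^y(E)$ contains an interval for $\nu$-a.e.\ $y$.
\end{thm}

This contains \cite[Theorem 2]{BFOP}, whose hypothesis is that, for all small $\eps>0$,
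\begin{equation}\label{eq:LS}
\|\partial_t^{1/p+\eps}A_tf\|_{L^p(\R^d\times[1,2])}\lesssim_\eps\|f\|_{L^p_{-\eta+2\eps}(\R^d)}.
\end{equation}
Here the left side is the $L^p$ norm in $x$ of the $L^p$ Sobolev norm of order $\frac1p+\eps$ in $t\in[1,2]$, so it controls $\|Mf\|_p$ by Sobolev embedding. For $f\in\cS_R$ the right side is $O(R^{-\eta+2\eps}\|f\|_p)$, and $\|f\|_p\le\|f\|_1^{1/p}\|f\|_\infty^{1/p'}$. Thus \eqref{eq:LS} implies \eqref{eq:max}.

The difficulty of Theorem \ref{thm:plane} lies in verifying \eqref{eq:max}. The required statement is a known consequence of \cite{GWZ20}, and we prove it from scratch.

\begin{thm}\label{thm:maximal}
When $d=2$, estimate \eqref{eq:max} holds with $p=4$ and $\eta=\frac14$.
\end{thm}

Theorems \ref{thm:conditional} and \ref{thm:maximal} give the planar case of \cite[Corollary 4]{BFOP}, stated next. Theorem \ref{thm:plane} is the case $F=E$.

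\begin{cor}\label{cor:twosets}
If $E,F\subset\R^2$ are compact and $3\Hdim(E)+\Hdim(F)>7$, then $F$ carries a probability measure $\nu$ such that $\Delta^y(E)$ contains an interval for $\nu$-a.e.\ $y$.
\end{cor}

The main point of the proof is Lemma \ref{lem:step}. Suppose that the heights of two points of the light cone are known up to a factor $1+O(1/K)$. Then their difference determines both of their directions, up to two possibilities, with an error of about $1/K$ times the angle between them. This holds for small angles as well as large ones. Plancherel's theorem therefore bounds the \emph{whole} square function at one angular scale by the square function at a scale $K$ times finer, with a constant independent of $K$. This inequality can be iterated as it stands, with no rescaling and no stronger inductive statement.

Several ingredients are borrowed. The use of bounded overlap in $L^4$ goes back to Fefferman \cite{Fef73} and C\'ordoba \cite{Cor82}. Cutting the cone to relative height $1/K$ is a device from \cite{BD15} that is also central in \cite{GWZ20}, and Lemma \ref{lem:step} was found by unwinding the induction in the latter paper. Differences of points on the cone are also exploited in \cite{CDW26}. Lemma \ref{lem:finest} is a variant of the Kakeya-type estimate \cite[Lemma 1.4]{GWZ20}; here its geometry is reduced to the piecewise monotonicity of a sinusoid. The passage from Lebesgue space estimates to Frostman measures follows the idea of \cite{IKSTU,IL19,BFOP}.

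Finally, let $\cT$ be a tree with vertices $v_0,\dots,v_n$, pinned at $v_0$. Number the vertices so that each $v_i$, $i\ge1$, has exactly one neighbor $v_{\pi(i)}$ with $\pi(i)<i$. Up to the order of the coordinates, the pinned tree set at $x_0$ is
\[
\Delta^{x_0}_{\cT,v_0}(E)=\big\{(|x_i-x_{\pi(i)}|)_{i=1}^n: x_1,\dots,x_n\in E,\ \ x_0,\dots,x_n\text{ distinct}\big\}\subset\R^n.
\]

\begin{thm}\label{thm:trees}
Assume \eqref{eq:max}, and let $E\subset\R^d$ be compact with $\Hdim(E)>d-\eta$. For every finite pinned tree $(\cT,v_0)$ there is $x_0\in E$ such that $\Delta^{x_0}_{\cT,v_0}(E)$ has nonempty interior. In the plane this holds unconditionally when $\Hdim(E)>\frac74$.
\end{thm}

This contains \cite[Theorems 6 and 7]{BFOP}, which are proved there by estimating mixed fractional derivatives of the tree densities. We need no estimate beyond the one for a single edge. We prune the sets starting from the leaves, in the spirit of Ou and Taylor \cite{OT22} and McDonald and Taylor \cite{MT23}.

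The unconditional results of \cite{BFOP} for $d\ge3$, such as the threshold $\frac{12}5$ in $\R^3$, follow from Theorems \ref{thm:conditional} and \ref{thm:trees} on inserting the same cases of \eqref{eq:LS}, which come from Gan and Wu \cite{GW25}. We do not reprove those higher-dimensional inputs, and none of the numbered results of this paper uses them.

Section \ref{sec:tools} fixes notation and records two standard facts. Theorem \ref{thm:conditional} is proved in Section \ref{sec:conditional}, Theorem \ref{thm:maximal} in Section \ref{sec:maximal}, and Theorem \ref{thm:trees} in Section \ref{sec:trees}.

\section{Tools and Notation}\label{sec:tools}

\subsection{Frostman measures and Littlewood-Paley pieces}
For $0\le s\le d$, an \emph{$s$-Frostman measure} is a nonzero, compactly supported Borel measure $\mu$ with $\mu(B(x,r))\lesssim r^s$ for all $x\in\R^d$ and $r>0$. By Frostman's lemma \cite[Theorem 2.7]{Mat15}, a compact set $E$ carries such a probability measure whenever $0\le s<\Hdim(E)$. For $s=0$ it suffices that $E$ be nonempty.

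We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Fix a radial Schwartz function $\phi$ with $\hat\phi=1$ on $\{|\xi|\le1\}$ and $\hat\phi=0$ on $\{|\xi|\ge2\}$, and let $\phi_j(x)=2^{jd}\phi(2^jx)$. Put
\[
\mu_0=\mu*\phi_0,\qquad \mu_j=\mu*(\phi_j-\phi_{j-1})\in\cS_{2^j}\quad(j\ge1).
\]
If $\mu$ is $s$-Frostman, then Fubini's theorem and a sum over dyadic annuli give, respectively,
\begin{equation}\label{eq:frostman}
\big\||\phi_j|*\mu\big\|_1\lesssim1,\qquad \big\||\phi_j|*\mu\big\|_\infty\lesssim2^{j(d-s)}.
\end{equation}

\subsection{Circular averages and waves}
Let $d=2$ and
\[
W_tf(x)=\int\hat f(\xi)e^{2\pi i(x\cdot\xi+t|\xi|)}\,d\xi.
\]
We recall the usual way of bounding $M$ in terms of $W_t$, as in \cite{MSS92}. Fix a smooth $\beta:\R\to[0,1]$, supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. By stationary phase \cite[Chapter VIII]{Ste93}, for $r=|\xi|\ge\frac12$ we have
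\[
\hat\sigma(\xi)=\sum_\pm b_\pm(r)e^{\pm2\pi ir},\qquad |b_\pm^{(k)}(r)|\lesssim_k r^{-1/2-k}.
\]
So for $t\in[1,2]$ and $f\in\cS_R$, both $A_tf$ and $R^{-1}\partial_tA_tf$ are obtained by applying to $W_{\pm t}f$ multipliers of the form $\beta(|\xi|/R)$ times a symbol of order $-\frac12$. The kernels of these multipliers have $L^1$ norm $O(R^{-1/2})$, whence
\[
\|A_tf\|_4+R^{-1}\|\partial_tA_tf\|_4\lesssim R^{-1/2}\big(\|W_tf\|_4+\|W_{-t}f\|_4\big).
\]
Every $H\in C^1[1,2]$ satisfies
\[
\sup|H|^4\le\int_1^2\big(|H|^4+4|H|^3|H'|\big)\lesssim R\int_1^2\big(|H|^4+R^{-4}|H'|^4\big).
\]
Taking $H(t)=A_tf(x)$ and integrating in $x$, we obtain
\begin{equation}\label{eq:towave}
\|Mf\|_4^4\lesssim R^{-1}\int_{-2}^2\|W_tf\|_4^4\,dt,\qquad f\in\cS_R.
\end{equation}

\section{Proof of Theorem \ref{thm:conditional}}\label{sec:conditional}

By Frostman's lemma it suffices to prove the following statement, which we will use again for trees.

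\begin{prop}\label{prop:measures}
Assume \eqref{eq:max}. Let $\mu$ and $\nu$ be Frostman measures whose exponents satisfy $s_\mu/p'+s_\nu/p>d-\eta$. Then $\Delta^y(\supp\mu)$ contains an interval for $\nu$-a.e.\ $y$.
\end{prop}

\begin{proof}
Since $\mu_j=\phi_{j+1}*\mu_j$, we have $M\mu_j\le|\phi_{j+1}|*M\mu_j$. For $j\ge1$, H\"older's inequality, \eqref{eq:max} and \eqref{eq:frostman} give
\[
\int M\mu_j\,d\nu\le\|M\mu_j\|_p\,\big\||\phi_{j+1}|*\nu\big\|_{p'}
\lesssim_\eps2^{j\left(-\eta+\eps+\frac{d-s_\mu}{p'}+\frac{d-s_\nu}{p}\right)}.
\]
For small $\eps$ this is summable, and $M\mu_0$ is bounded. Hence, for $\nu$-a.e.\ $y$, the series $\sum_{j\geq 0}A_t\mu_j(y)$ converges uniformly in $t\in[1,2]$ to a continuous function $H_y(t)$. For such $y$ and any $\varphi\in C_c(1,2)$, polar coordinates give
\[
\int\varphi(|x-y|)\,d\mu(x)=\lim_{j\to\infty}\int\varphi(|x-y|)\,(\mu*\phi_j)(x)\,dx=|S^{d-1}|\int\varphi(t)\,t^{d-1}H_y(t)\,dt.
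\]
So the image $\mu^y$ of $\mu$ under $x\mapsto|x-y|$ has a continuous density on $(1,2)$. Applying this to all rational dilates of the pair $\mu,\nu$, we find that $\mu^y$ has a continuous density on $(0,\infty)$ for $\nu$-a.e.\ $y$.

We must have $s_\mu>0$. Otherwise the same reasoning would apply with a point mass as $\mu$ and Lebesgue measure on a ball as $\nu$, which is absurd. Thus $\mu$ has no atoms, and the density of $\mu^y$ is not identically zero. It is therefore positive on an interval, which lies in $\supp\mu^y\subset\Delta^y(\supp\mu)$.
\end{proof}

\section{Proof of Theorem \ref{thm:maximal}}\label{sec:maximal}

\subsection{The decomposition}
Fix an integer $\ell\ge1$. In this section implicit constants may depend on $\ell$, but not on $R$ or $f$. Set
\[
K=\lceil4R^{1/(2\ell)}\rceil,\qquad\delta=K^{-\ell},\qquad\text{so that}\qquad 1\lesssim R\delta^2\le\tfrac1{16}.
\]
We will prove that every $f\in\cS_R$ satisfies
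\begin{equation}\label{eq:wave}
\int_{-2}^2\|W_tf\|_4^4\,dt\lesssim K^{11}\|f\|_2^2\|f\|_\infty^2.
\end{equation}
Since $\ell$ is arbitrary and $\|f\|_2^2\le\|f\|_1\|f\|_\infty$, Theorem \ref{thm:maximal} then follows from \eqref{eq:towave}.

Take a smooth partition of unity of the frequency plane by lattice translates of one bump of diameter $R/(10K)$. It splits $f$ into $O(K^2)$ pieces, each the convolution of $f$ with a kernel of bounded $L^1$ norm. By the triangle inequality in $L^4$, it suffices to prove \eqref{eq:wave} for one piece, with $K^3$ in place of $K^{11}$. Write $e_a=(\cos a,\sin a)$ and $e_a^\perp=e_{a+\pi/2}$. After a rotation, we may thus assume that $f\in\cS_R$ and that, for some $\rho\in[R/2,2R]$,
\begin{equation}\label{eq:thin}
\supp\hat f\subset\{re_a:\ |r-\rho|\le R/K,\ \tfrac14\le a\le\tfrac34\}.
\end{equation}

Choose a nonnegative $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Choose also a Schwartz function $\psi$ on $\R$ with $\supp\hat\psi\subset[-1,1]$ and $|\psi|\ge1$ on $[-2,2]$. The letter $\theta$ will always range over $\{0,\delta,2\delta,\dots,1-\delta\}$. For $r>0$ and $|a|\le\pi$ put $m_\theta(re_a)=\chi((a-\theta)/\delta)\beta(r/R)$, and define
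\[
u_\theta(x,t)=\psi(t)\int m_\theta(\xi)\hat f(\xi)e^{2\pi i(x\cdot\xi+t|\xi|)}\,d\xi.
\]
Then $\sum_\theta m_\theta^2\le1$ and $\sum_\theta u_\theta(x,t)=\psi(t)W_tf(x)$. Each $u_\theta$ is a Schwartz function on $\R^3$, with Fourier transform $m_\theta(\xi)\hat f(\xi)\hat\psi(\tau-|\xi|)$.

For $0\le k\le\ell$, let $\cI_k$ be the partition of $[0,1)$ into the intervals $[iK^{-k},(i+1)K^{-k})$, and let $\cI=\bigcup_k\cI_k$. Define
\[
u_I=\sum_{\theta\in I}u_\theta,\qquad g_k=\sum_{I\in\cI_k}|u_I|^2.
\]
Norms of functions of $(x,t)$ are taken over $\R^3$. The left side of \eqref{eq:wave} is at most $\|g_0\|_2^2$, so it is enough to show that
\begin{equation}\label{eq:chain}
\|g_0\|_2^2\lesssim\|g_1\|_2^2\lesssim\dots\lesssim\|g_\ell\|_2^2\lesssim K^3\|f\|_2^2\|f\|_\infty^2.
\end{equation}

To a frequency $\zeta=(\xi,\tau)\in\R^2\times\R$ we attach the sinusoid
\[
q_\zeta(s)=\tau-\xi\cdot e_s,\qquad0\le s\le1.
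\]
If $q_\zeta$ is not constant, its derivative vanishes at most once. In that case $[0,1]$ splits into at most two intervals on which $q_\zeta$ is strictly monotone.

Suppose that $\zeta$ lies in the Fourier support of $u_J\overline{u_{J'}}$, where $J,J'\in\cI$. Then $\xi=re_a-r'e_{a'}$ and $\tau=r-r'+\kappa$ with $|\kappa|\le2$. Here $re_a$ and $r'e_{a'}$ lie in $\supp\hat f$, and $a,a'$ are within $\delta$ of $J,J'$ respectively. Consequently
\begin{equation}\label{eq:q}
q_\zeta(s)=r\big(1-\cos(s-a)\big)-r'\big(1-\cos(s-a')\big)+\kappa.
\end{equation}

\subsection{From one scale to the next}

\begin{lem}\label{lem:step}
For $0\le k<\ell$ we have $\|g_k\|_2\lesssim\|g_{k+1}\|_2$.
\end{lem}

\begin{proof}
Let $w=K^{-k-1}\ge\delta$. We have $g_k=\sum u_J\overline{u_{J'}}$, where the sum runs over pairs $J,J'\in\cI_{k+1}$ with the same parent in $\cI_k$. Call such a pair \emph{far} if $\operatorname{dist}(J,J')\ge4Lw$, where $L\ge1$ is a constant chosen below. The pairs that are not far contribute $O(Lg_{k+1})$ pointwise, because $2|u_Ju_{J'}|\le|u_J|^2+|u_{J'}|^2$.

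We claim that each $\zeta$ lies in the Fourier support of $u_J\overline{u_{J'}}$ for only $O(1)$ far pairs, counting all parents together. This proves the lemma, since Plancherel's theorem then gives
\[
\Big\|\sum_{\text{far}}u_J\overline{u_{J'}}\Big\|_2^2\lesssim\sum_{\text{far}}\int|u_J|^2|u_{J'}|^2\le\int g_{k+1}^2.
\]

To prove the claim, take such a far pair, and write $a=c-h$ and $a'=c+h$ in \eqref{eq:q}. Then
\[
Lw\le|h|\le Kw,\qquad|h|\le\tfrac14.
\]
Let $|s-c|\le|h|$. By \eqref{eq:thin}, replacing $r$ and $r'$ by $\rho$ changes $q_\zeta(s)$ by $O(Rh^2/K)=O(R|h|w)$, and changes $q_\zeta'(s)$ by $O(R|h|/K)=O(Rw)$. Also $|\kappa|\lesssim R\delta^2\le R|h|w$. Therefore
\begin{align}
q_\zeta(s)&=2\rho\sin h\,\sin(s-c)+O(R|h|w),\label{eq:value}\\
q_\zeta'(s)&=2\rho\sin h\,\cos(s-c)+O(Rw),\label{eq:slope}
\end{align}
with constants independent of $L$.

Fix $L$ so large that the main term of \eqref{eq:value} dominates at $s=c\pm Lw$. Then $q_\zeta$ has opposite signs at these two points, so it has a zero $s_0$ between them. Using \eqref{eq:slope} at $s_0$, we get
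\[
c=s_0+O(w),\qquad\sin h=\frac{q_\zeta'(s_0)}{2\rho}+O(w).
\]
But $q_\zeta$ depends only on $\zeta$ and, being nonconstant, has at most two zeros. Each zero determines $c$ and $h$, hence $a$ and $a'$, up to $O(w)$. This leaves $O(1)$ choices for $(J,J')$.
\end{proof}

\subsection{The finest scale}
It remains to prove the last inequality in \eqref{eq:chain}. For $I\in\cI$ with center $c$ and length $w$, put
\[
G_I=\sum_{\theta\in I}|u_\theta|^2,\qquad T_I=\{x\in\R^2:|x\cdot e_c|\le w^2,\ |x\cdot e_c^\perp|\le w\}.
\]
On a translate of $T_I$, all the waves $u_\theta$ with $\theta\in I$ depend essentially on the values of $f$ in a single rectangle of the same shape. This gives the following bound.

\begin{lem}\label{lem:local}
For every $I\in\cI$, every $t\in\R$ and every translate $T$ of $T_I$,
\[
\int_TG_I(x,t)\,dx\lesssim K^2|T|\,\|f\|_\infty^2.
\]
\end{lem}

\begin{proof}
We have $u_\theta(x,t)=(f*k_{\theta,t})(x+te_\theta)$, where
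\[
\widehat{k_{\theta,t}}(\xi)=\psi(t)\,m_\theta(\xi)\,e^{2\pi it(|\xi|-\xi\cdot e_\theta)}.
\]
We bound this kernel in the standard way \cite{SSS91}. In the coordinates $\xi=\delta^{-2}v_1e_\theta+\delta^{-1}v_2e_\theta^\perp$, the function $m_\theta$ is supported where $v_1\sim1$ and $|v_2|\lesssim1$. There, both $m_\theta$ and
\[
|\xi|-\xi\cdot e_\theta=\frac{v_2^2}{v_1+(v_1^2+\delta^2v_2^2)^{1/2}}
\]
have bounded $v$-derivatives of each order. Integrating by parts, and using the decay of $\psi$ to absorb powers of $t$, we get
\[
|k_{\theta,t}(z)|\lesssim\delta^{-3}D(z)^{-\ell-3},\qquad D(z)=1+|t|+\delta^{-2}|z\cdot e_\theta|+\delta^{-1}|z\cdot e_\theta^\perp|.
\]
In particular $\int_{D>K}|k_{\theta,t}|\lesssim K^{-\ell}=\delta$.

Let $\theta\in I$, so that $|\theta-c|\le w$, and recall that $\delta\le w$. If $D(z)\le K$, then $z\in2KT_I$ and $t(e_\theta-e_c)\in KT_I$. For $x\in T$, the point $x+te_\theta-z$ then lies in the rectangle $T'=T+te_c+3KT_I$, which does not depend on $\theta$. Hence
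\[
u_\theta(x,t)=\big((f\mathbf 1_{T'})*k_{\theta,t}\big)(x+te_\theta)+O(\delta\|f\|_\infty),\qquad x\in T.
\]
Now square, integrate over $T$, and sum over the at most $\delta^{-1}$ values of $\theta\in I$. By Plancherel's theorem and $\sum_\theta m_\theta^2\le1$,
\[
\int_TG_I(x,t)\,dx\lesssim\|f\mathbf 1_{T'}\|_2^2+\delta|T|\,\|f\|_\infty^2\lesssim K^2|T|\,\|f\|_\infty^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:finest}
We have $\|g_\ell\|_2^2\lesssim K^3\|f\|_2^2\|f\|_\infty^2$.
\end{lem}

\begin{proof}
Note that $g_\ell=\sum_\theta|u_\theta|^2$. Fix $\zeta$, let $S_\zeta=\{s\in[0,1):|q_\zeta(s)|\le3\}$, and consider the maximal intervals of $\cI$ contained in $S_\zeta$. They are pairwise disjoint. By piecewise monotonicity, $S_\zeta$ has at most two components, so each $\cI_k$ has at most four members that meet $S_\zeta$ without lying in it. Every maximal interval other than $[0,1)$ is a child of one of these. So there are at most $4\ell K$ maximal intervals.

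If $\zeta$ is in the Fourier support of $|u_\theta|^2$, then \eqref{eq:q} gives $|q_\zeta|\le4R\delta^2+2\le3$ on $[\theta,\theta+\delta)$. Hence $\theta$ belongs to a maximal interval. Thus $\widehat{g_\ell}(\zeta)$ is the sum of $\widehat{G_I}(\zeta)$ over the maximal intervals $I$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:maximalintervals}
\|g_\ell\|_2^2\lesssim K\sum_{I\in\cI}\int_{\Omega_I}|\widehat{G_I}|^2,\qquad\Omega_I=\{\zeta:I\subset S_\zeta\}.
\end{equation}

Let $I$ have center $c$ and length $w$, and let $\zeta=(\xi,\tau)\in\Omega_I$. The two numbers
\[
q_\zeta(c\pm\tfrac w2)-q_\zeta(c)=(1-\cos\tfrac w2)\,\xi\cdot e_c\mp(\sin\tfrac w2)\,\xi\cdot e_c^\perp
\]
are at most $6$ in absolute value. Adding and subtracting them shows that the vector $\Lambda_I\xi=(w^2\,\xi\cdot e_c,\ w\,\xi\cdot e_c^\perp)$ has length at most an absolute constant $C$. Define $\phi_I$ on $\R^2$ by $\widehat{\phi_I}(\xi)=\hat\phi(\Lambda_I\xi/C)$. Then $\widehat{\phi_I}(\xi)=1$ whenever $(\xi,\tau)\in\Omega_I$, and
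\[
|\phi_I(x)|\lesssim|T_I|^{-1}\big(1+w^{-2}|x\cdot e_c|+w^{-1}|x\cdot e_c^\perp|\big)^{-3}.
\]
Tiling the plane by translates of $T_I$ and applying Lemma \ref{lem:local}, we get $\|G_I*\phi_I\|_\infty\lesssim K^2\|f\|_\infty^2$, where the convolution is in $x$ only. Therefore
\[
\int_{\Omega_I}|\widehat{G_I}|^2\le\|G_I*\phi_I\|_2^2\le\|G_I*\phi_I\|_\infty\|G_I*\phi_I\|_1\lesssim K^2\|f\|_\infty^2\|G_I\|_1.
\]
Finally, $\sum_{I\in\cI}\|G_I\|_1=(\ell+1)\sum_\theta\|u_\theta\|_2^2\lesssim\|f\|_2^2$. Inserting these bounds in \eqref{eq:maximalintervals} proves the lemma.
\end{proof}

Lemmas \ref{lem:step} and \ref{lem:finest} give \eqref{eq:chain}. This proves Theorem \ref{thm:maximal}, and with it Corollary \ref{cor:twosets} and Theorem \ref{thm:plane}.

\section{Proof of Theorem \ref{thm:trees}: Trees}\label{sec:trees}

Let $\mu$ be an $s$-Frostman measure on $E$ with $s>d-\eta$. As we saw in Section \ref{sec:conditional}, it has no atoms.

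\subsection{A single edge}
We first make the interval of distances independent of the pin.

\begin{lem}\label{lem:edge}
Let $A,B$ be compact sets of positive $\mu$-measure. There are an interval $I$ and a compact set $B'\subset B$ of positive $\mu$-measure such that $I\subset\Delta^y(A)$ for every $y\in B'$.
\end{lem}

\begin{proof}
For each interval $I\subset(0,\infty)$ with rational endpoints, the set
\[
B_I=\{y\in B:I\subset\Delta^y(A)\}=B\cap\bigcap_{t\in I}(A+tS^{d-1})
\]
is compact. By Proposition \ref{prop:measures}, applied to $\mu|_A$ and $\mu|_B$, these countably many sets cover $\mu$-almost all of $B$. So one of them has positive measure.
\end{proof}

\subsection{General trees}
Intersecting $E$ with small closed balls around $n+1$ distinct points of $\supp\mu$, we obtain disjoint compact sets $E_0,\dots,E_n\subset E$ of positive measure. For $i=n,n-1,\dots,1$ in turn, apply Lemma \ref{lem:edge} to the current sets $A=E_i$ and $B=E_{\pi(i)}$. Call the resulting interval $I_i$, and replace $E_{\pi(i)}$ by $B'$. From step $i$ onward, only sets of index less than $i$ change, and they only shrink. The final sets therefore satisfy
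\[
I_i\subset\Delta^y(E_i)\qquad\text{for all }y\in E_{\pi(i)},\quad1\le i\le n.
\]

Fix any $x_0$ in the final set $E_0$. Given $(t_1,\dots,t_n)\in I_1\times\dots\times I_n$, we can choose $x_1,\dots,x_n$ in this order so that $x_i\in E_i$ and $|x_i-x_{\pi(i)}|=t_i$. The points $x_0,\dots,x_n$ are distinct because the sets $E_i$ are disjoint. Hence $I_1\times\dots\times I_n\subset\Delta^{x_0}_{\cT,v_0}(E)$. The planar assertion follows from Theorem \ref{thm:maximal}. \qed

\end{document}
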